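\documentclass[11pt,a4paper]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\Z}{\mathcal Z}
\newcommand{\W}{\mathcal W}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\GN}{\Gamma_{\mathrm N}}
\newcommand{\GC}{\Gamma_{\mathrm C}}
\title{A Short Proof of the Sharp Nodal Bound for Biharmonic Eigenfunctions with Clamped and Navier Boundary Components}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Liu and Tian proved that the nodal set of a real eigenfunction of $\Delta^2u=\lambda u$ has measure at most $C_\Omega\lambda^{1/4}$ when every boundary component is either smooth and clamped, or $C^{2,\alpha}$ with Navier conditions. We give a short proof that treats the two conditions together. An elementary Carleman estimate for functions supported inside the domain reduces the growth of $u$ to a thin boundary layer, and a Liouville theorem on the half-space shows that this layer is negligible. The result is a maximum principle for limits of normalized logarithms of $|u|$, from which all the required growth bounds follow. No boundary Carleman estimate, pseudodifferential calculus, spectral inequality or frequency function is used.
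\end{abstract}

\section{Introduction and statement of the result}

Let $\Omega$ be a bounded connected open subset of $\R^n$, $n\ge2$, bounded by finitely many disjoint compact hypersurfaces. Divide these components into two groups, either of which may be empty, so that
\begin{equation}\label{geometry}
 \partial\Omega=\GC\mathbin{\dot\cup}\GN,\qquad \GC\in C^\infty,\qquad \GN\in C^{2,\alpha},\qquad 0<\alpha<1 .
\end{equation}
The eigenvalue problem is
\begin{equation}\label{problem}
 \Delta^2u=\lambda u\ \text{ in }\Omega,\qquad u=\partial_\nu u=0\ \text{ on }\GC,\qquad u=\Delta u=0\ \text{ on }\GN .
\end{equation}
Put $\mathcal V=\{w\in H^2(\Omega)\cap H_0^1(\Omega):\partial_\nu w=0\text{ on }\GC\}$. By an \emph{eigenfunction} we mean a real $u\in\mathcal V\setminus\{0\}$ with
\begin{equation}\label{weak}
 \int_\Omega\Delta u\,\Delta\zeta=\lambda\int_\Omega u\zeta\qquad\text{for all }\zeta\in\mathcal V .
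\end{equation}
Since $\|w\|_{H^2}\le C_\Omega\|\Delta w\|_{L^2}$ on $\mathcal V$, the spectrum is discrete and $k=\lambda^{1/4}$ is bounded below by a positive constant. An eigenfunction is real analytic in $\Omega$, so it vanishes on no open subset of $\Omega$. We write $\Z(u)=\{x\in\Omega:u(x)=0\}$ and extend $u$ by zero outside $\Omega$. Open balls are denoted by $B(x,r)$, and $B_r=B(0,r)$.

\begin{theorem}[Sharp nodal bound, Liu--Tian \cite{LT}]\label{main}
Assume \eqref{geometry}. There is a constant $C_\Omega$ such that every eigenfunction satisfies
\begin{equation}\label{bound}
 \HH^{n-1}(\Z(u))\le C_\Omega\lambda^{1/4}.
\end{equation}
On an annulus with one component of each type, a sequence of eigenfunctions attains this order.
\end{theorem}

\paragraph{Relation to earlier work.}
Bounds of this kind in the analytic category go back to Donnelly--Fefferman \cite{DF} and Lin \cite{Lin}. Kukavica \cite{Ku} and Lin--Zhu \cite{LZ} treated higher-order problems with analytic boundary, and Tian--Yang \cite{TY} allowed piecewise analytic boundaries. For the Dirichlet Laplacian, Logunov, Malinnikova, Nadirashvili and Nazarov \cite{LMNN} removed analyticity of the boundary by a recursion over boundary cubes, built on the hyperplane lemma of \cite{Lo}. Liu, Tian and Yang \cite{LTY} carried out such a recursion for the smooth clamped plate. They obtain boundary doubling by matching a microlocal Carleman estimate on annuli with a second, singular one. The proof of Theorem~\ref{main} in \cite{LT} uses both estimates, the spectral inequality of Le Rousseau--Robbiano \cite{LR}, and a separate analysis of the Navier components through a reflected harmonic lift.

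We keep the idea of a boundary recursion from these papers. From \cite{LT} we also take the division by a positive harmonic function followed by Rolle's theorem, the standard arguments in Appendix~\ref{app}, and the annulus example. What we replace is the growth theory, and its ingredients have their own precedents. Lemma~\ref{carleman} is the classical integration by parts \cite[Chapter~VIII]{Ho} with a Hardy-type factor in the weight. The identities in Lemma~\ref{flat} are a form of Duffin's reflection principle \cite{Du}. Reflection and Hardy's inequality were combined for planar clamped plates, in a different way, in \cite{ARV}. Deriving an estimate from a Liouville theorem is a familiar device \cite{Si}, and so is passing to semicontinuous limits of normalized logarithms \cite{BP,Ze}.

\paragraph{Plan of the proof.}
Section~\ref{sec:local} contains the local facts, including the Liouville theorem. Section~\ref{sec:growth} proves the maximum principle and draws two conclusions: fixed balls carry mass at least $e^{-Ck}$, and a large doubling index drops on average along the boundary. Section~\ref{sec:sum} turns this into one contraction for boundary balls and sums a geometric series.

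\section{Local regularity, flat limits and interior estimates}\label{sec:local}

\begin{lemma}[Estimates below the wavelength]\label{regularity}
Every eigenfunction has $u,\Delta u\in C^{2,\alpha}(\overline\Omega)$ and satisfies \eqref{problem} pointwise. There are $r_\Omega,C>0$ such that, for $x\in\overline\Omega$ and $0<r\le\min\{r_\Omega,1/k\}$, the function $\tilde u(y)=u(x+ry)$ on $\tilde\Omega=(\Omega-x)/r$ obeys
\begin{equation}\label{schauder}
 \|\tilde u\|_{C^{2,\alpha}(\tilde\Omega\cap B_1)}+\|\Delta\tilde u\|_{C^{2,\alpha}(\tilde\Omega\cap B_1)}\le C\|\tilde u\|_{L^2(B_2)} .
\end{equation}
\end{lemma}

This is standard elliptic regularity; the details are in Appendix~\ref{app}.

\subsection{The two boundary conditions on a half-space}

By truncating the signed distance, fix $\rho\in C^2(\R^n)$, constant outside a compact set, with $\Omega=\{\rho>0\}$, $\partial\Omega=\{\rho=0\}$ and $|\nabla\rho|=1$ on $\partial\Omega$. Take eigenfunctions $u^{(j)}$ with parameters $k_j$, points $x_j\in\partial\Omega$, radii $r_j\to0$, constants $c_j>0$, and orthogonal maps $O_j$ with $O_je_n=\nabla\rho(x_j)$. The corresponding \emph{boundary blow-up} is
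\[
 u_j(y)=c_ju^{(j)}(x_j+r_jO_jy),\qquad \rho_j(y)=r_j^{-1}\rho(x_j+r_jO_jy),\qquad \mu_j=k_jr_j .
\]
Then $\Delta^2u_j=\mu_j^4u_j$ in $\Omega_j=\{\rho_j>0\}$. The first and second derivatives of $\rho_j$ are uniformly bounded, and $\rho_j\to y_n$ in $C^1_{\rm loc}$.

Write $y=(y',y_n)$ and $\Pi=\{y_n=0\}$. For $0<L\le\infty$, a \emph{flat solution} in $B_L$ is a biharmonic function $U$ with $U,\Delta U\in C^2(B_L\cap\{y_n\ge0\})$ such that either $U=\partial_nU=0$ on $B_L\cap\Pi$, or $U=\Delta U=0$ on $B_L\cap\Pi$. We extend it by zero below $\Pi$. Along a subsequence all the $x_j$ lie on one component, so \eqref{schauder} and the Arzel\`a--Ascoli theorem give the following fact.
\begin{itemize}
\item[(F)] If $\mu_j\to0$ and a boundary blow-up is bounded in $L^2_{\rm loc}(B_L)$, then a subsequence converges locally uniformly in $B_L$ to a flat solution.
\end{itemize}

\begin{lemma}[Analyticity and a Liouville theorem]\label{flat}
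A flat solution $U$ is real analytic up to $B_L\cap\Pi$. If $L=\infty$ and
$|U|+|\nabla U|+|\Delta U|\le Ce^{C|y'|-cy_n}$ on $\{y_n>0\}$ for some $c,C>0$, then $U=0$.
\end{lemma}
\begin{proof}
In the Navier case the odd extension of $U$ is biharmonic, hence analytic. In the clamped case put
\[
 W=2\partial_nU-y_n\Delta U,\qquad Y=\Delta U-\partial_nW .
\]
Both functions are harmonic. Both vanish on $\Pi$, because there $\partial_nW=2\partial_n^2U-\Delta U=\Delta U$. By Schwarz reflection they continue analytically across $\Pi$. The same then holds for $\Delta U=Y+\partial_nW$, for $\partial_nU=(W+y_n\Delta U)/2$, and for $U=\int_0^{y_n}\partial_nU$.

Now let $H$ be harmonic in $\{y_n>0\}$ and vanish continuously on $\Pi$, with $|H|\le Ce^{C|y'|-cy_n}$. We claim that $H=0$. By odd reflection and interior estimates, the derivatives of $H$ obey a bound of the same form. Two integrations by parts show that
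\[
 V_s(y')=\int_0^\infty H(y',t)\sin(st)\dd t
 \quad\text{satisfies}\quad
 \Delta_{y'}V_s=s^2V_s,\qquad |V_s|\le C'e^{C|y'|}.
\]
For $s>C\sqrt n$, the positive solution $\sum_{i<n}\cosh(sy_i)$ of the same equation grows faster than $V_s$. The maximum principle on large balls bounds $|V_s|$ by every positive multiple of this solution, so $V_s=0$. As $V_s(y')$ is real analytic in $s\in\R$, it vanishes for all $s$. This proves the claim.

In the Navier case apply the claim to $\Delta U$ and then to $U$. In the clamped case it gives $W=0$. Hence $\Delta U=Y$ vanishes on $\Pi$, and we are back in the Navier case.
\end{proof}

\subsection{Two tools for counting zeros}

\begin{lemma}[Zeros in an interior ball]\label{interior}
There are $\theta\in(0,1)$ and $C$, depending only on $n$, such that every real solution $w\not\equiv0$ of $\Delta^2w=\mu^4w$ in $B(x,r)$, $\mu\ge0$, satisfies
\[
 \HH^{n-1}\bigl(\{w=0\}\cap B(x,\theta r)\bigr)\le Cr^{n-1}\Bigl(1+\mu r+\log\frac{\|w\|_{L^2(B(x,r))}}{\|w\|_{L^2(B(x,\theta r))}}\Bigr).
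\]
\end{lemma}
\begin{proof}
We use the following estimate from \cite[Proposition~6.7]{DF}; see also \cite{Lin}. If $F$ is holomorphic in the unit ball of $\mathbb C^n$, real at real points, and $|F|\le e^A|F(0)|\ne0$ with $A\ge1$, then its real zeros in $B_{c_n}$ have $\HH^{n-1}$-measure at most $C_nA$. Here $c_n,C_n>0$ depend only on $n$.

Assume $B(x,r)=B_1$. The function $\exp(e^{i\pi/4}\mu t)w(y)$ is annihilated by the fixed elliptic operator $\Delta_y^2+\partial_t^4$. By interior analyticity \cite{MN}, $w$ extends holomorphically to a complex ball $\{|z|<2c\}$, where it is bounded by $Ce^\mu\|w\|_{L^2(B_1)}$. Let $\theta=c\min\{c_n,1\}/2$, and choose $y_0\in B_\theta$ with $|w(y_0)|\ge|B_\theta|^{-1/2}\|w\|_{L^2(B_\theta)}$. Apply the quoted estimate on $\{|z-y_0|<c\}$.
\end{proof}

\begin{lemma}[Higher boundary Harnack estimate {\cite[Theorem~3.1]{DS}}]\label{harnack}
Let $D=\{y_n>g(y')\}$, where $g(0)=0$, $\nabla g(0)=0$ and $\|g\|_{C^{2,\alpha}}\le1$. Let $h$ be positive and harmonic in $D\cap B_1$, with $h(e_n/2)=1$. If $h$ and $w$ vanish continuously on $\partial D\cap B_1$, then
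\[
 \|w/h\|_{C^{2,\alpha}(D\cap B_{1/2})}\le C_{n,\alpha}\bigl(\|w\|_{L^\infty(D\cap B_1)}+\|\Delta w\|_{C^{1,\alpha}(D\cap B_1)}\bigr).
\]
\end{lemma}

\section{Growth estimates common to both boundary types}\label{sec:growth}

\subsection{A maximum principle for growth profiles}

We consider sequences of two kinds.
\begin{itemize}
\item[(a)] The $u_j$ are eigenfunctions on $\Omega_j=\Omega$. Here $\mu_j=k_j$, $\rho_j=\rho_\infty=\rho$ and $X=\R^n$.
\item[(b)] The $u_j$ form a boundary blow-up. Here $\rho_\infty(y)=y_n$ and $X=B_4$.
\end{itemize}
In both cases suppose that numbers $\tau_j>0$ are given and that
\begin{equation}\label{regime}
 \|u_j\|_{L^2(X)}=1,\qquad \tau_j\to\infty,\qquad \mu_j/\tau_j\to0 .
\end{equation}
Pass to a subsequence along which $\Lambda(B)=\lim\tau_j^{-1}\log\|u_j\|_{L^2(B)}\in[-\infty,0]$ exists for every ball $B\subset X$ with rational center and radius. The \emph{profile} of the sequence is
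\[
 \psi(y)=\inf\{\Lambda(B):B\ni y\},\qquad y\in X .
\]
It is upper semicontinuous and nonpositive, and it equals $-\infty$ on $\{\rho_\infty<0\}$. If $\phi$ is continuous on an open set $G\subset X$, respectively on a compact set $K\subset X$, then
\begin{equation}\label{laplace}
\begin{aligned}
 \liminf_{j\to\infty}\tau_j^{-1}\log\|e^{\tau_j\phi}u_j\|_{L^2(G)}&\ge\sup_G(\psi+\phi),\\
 \limsup_{j\to\infty}\tau_j^{-1}\log\|e^{\tau_j\phi}u_j\|_{L^2(K)}&\le\max_K(\psi+\phi).
\end{aligned}
\end{equation}
For the first inequality, restrict the norm to a small rational ball around a given point. For the second, cover $K$ by finitely many small rational balls that nearly realize the infimum defining $\psi$.

\begin{theorem}[Maximum principle across the boundary]\label{maximum}
Let $G\ne\varnothing$ be bounded and open, with $\overline G\subset X$. Let $\phi(y)=t|y-p|^{-\varepsilon}$, where $t,\varepsilon>0$ and $p\notin\overline G$. Suppose that
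\begin{equation}\label{inward}
 \nabla\phi\cdot\nabla\rho_\infty>0\qquad\text{on }\overline G\cap\{\rho_\infty=0\}.
\end{equation}
Then $\sup_G(\psi+\phi)\le\max_{\partial G}(\psi+\phi)$.
\end{theorem}

Condition \eqref{inward} says that $p$ lies on the inner side of the tangent plane at each boundary point in $\overline G$. The point of the theorem is that the part of the physical boundary inside $G$ does not appear on the right. The proof needs two lemmas. In both, $G$ and $\phi$ are as in the theorem, and constants may depend on them but not on $j$.

\begin{lemma}[An interior Carleman estimate]\label{carleman}
For large $j$ and all real $f\in C_c^\infty(G\cap\Omega_j)$,
\begin{equation}\label{carleman4}
 \tau_j^4\,\|(1+\tau_j\rho_j)^{-3}e^{\tau_j\phi}f\|_{L^2}\le C\|e^{\tau_j\phi}(\Delta^2-\mu_j^4)f\|_{L^2}.
\end{equation}
\end{lemma}
\begin{proof}
Drop the index $j$. Let $R\ge1$ be a large constant, and take $j$ so large that $\tau\ge R$ and $\mu^2\le\tau^2/R$. Put $\sigma=\rho+R/\tau$, so that $0<\sigma^{-1}\le\tau/R$ on $G\cap\Omega_j$. We shall prove
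\begin{equation}\label{carleman2}
 \tau\|\sigma^{-l-1}e^{\tau\phi}f\|_{L^2}\le C\|\sigma^{-l}e^{\tau\phi}(\Delta\pm\mu^2)f\|_{L^2},\qquad l=1,2 .
\end{equation}
Applying this to $f$ with $l=2$ and the plus sign, and then to $(\Delta+\mu^2)f$ with $l=1$ and the minus sign, gives \eqref{carleman4}, because $1\le\tau\sigma\le R(1+\tau\rho)$. The constants below do not depend on $R$.

Let $e=(y-p)/|y-p|$ and $\beta=t\varepsilon|y-p|^{-\varepsilon-2}$. Then $\nabla\phi$ is parallel to $e$, and the Hessian is $\phi''=\beta((2+\varepsilon)e\otimes e-I)$. Both $\beta$ and $|\nabla\phi|$ are bounded away from zero on $G$. Set
\[
 \Phi=\tau\phi-l\log\sigma,\qquad g=\tau\Delta\phi+l\sigma^{-2}|\nabla\rho|^2+(2+\varepsilon)\tau\beta,
\]
and let $b=g-\Delta\Phi$ and $V=|\nabla\Phi|^2\pm\mu^2$. Then
\begin{equation}\label{expansions}
\begin{aligned}
 \nabla\Phi&=\tau\nabla\phi+O(\tau/R),&\qquad \Phi''&=\tau\phi''+l\sigma^{-2}\nabla\rho\otimes\nabla\rho+O(\tau/R),\\
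 b&=(2+\varepsilon)\tau\beta+O(\tau/R),& V&=\tau^2|\nabla\phi|^2+O(\tau^2/R).
\end{aligned}
\end{equation}
For $w=e^\Phi f$ we have
\[
 e^\Phi(\Delta\pm\mu^2)f=Sw+Tw+bw,\qquad Sw=\Delta w+Vw,\qquad Tw=-2\nabla\Phi\cdot\nabla w-gw .
\]
Since $w$ has compact support, $w,\Phi\in C^2$ and $g\in C^1$, integration by parts gives
\[
 \int Sw\,Tw=\int\bigl[2\Phi''(\nabla w,\nabla w)+b|\nabla w|^2\bigr]
 +\int\bigl[2\Phi''(\nabla\Phi,\nabla\Phi)-bV\bigr]w^2+\int w\nabla g\cdot\nabla w .
\]
By \eqref{expansions}, the two brackets satisfy
\begin{align}
 2\Phi''(\nabla w,\nabla w)+b|\nabla w|^2&\ge(\varepsilon\beta-C/R)\,\tau|\nabla w|^2+2\sigma^{-2}(\nabla\rho\cdot\nabla w)^2,\label{first}\\
 2\Phi''(\nabla\Phi,\nabla\Phi)-bV&\ge(\varepsilon\beta|\nabla\phi|^2-C/R)\,\tau^3+2\sigma^{-2}(\nabla\rho\cdot\nabla\Phi)^2.\label{second}
\end{align}
By \eqref{inward} and the $C^1$ convergence of $\rho_j$, there is $\delta>0$ such that $\nabla\rho\cdot\nabla\phi\ge\delta$ on $G\cap\{0\le\rho\le\delta\}$ for large $j$. On this set $\nabla\rho\cdot\nabla\Phi\ge\delta\tau/2$ when $R$ is large. Where $\rho>\delta$ we have $\sigma^{-2}\le\delta^{-2}$. Thus the right side of \eqref{second} is at least $c(\tau^3+\tau^2\sigma^{-2})$ throughout $G\cap\Omega_j$.

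Finally, $\nabla g=-2l\sigma^{-3}|\nabla\rho|^2\nabla\rho+O(\tau+\sigma^{-2})$, so
\[
 |w\nabla g\cdot\nabla w|\le\frac CR\bigl(\tau\sigma^{-2}|w|\,|\nabla\rho\cdot\nabla w|+\tau^2|w|\,|\nabla w|\bigr).
\]
For $R$ large, Young's inequality absorbs this term into the positive terms from \eqref{first} and \eqref{second}. Therefore
\[
 c\int(\tau^3+\tau^2\sigma^{-2})w^2\le\int Sw\,Tw\le\tfrac14\|Sw+Tw\|_{L^2}^2
 \le\|e^\Phi(\Delta\pm\mu^2)f\|_{L^2}^2+C\tau^2\|w\|_{L^2}^2 .
\]
The last term is absorbed for large $\tau$, and \eqref{carleman2} follows.
\end{proof}

\begin{lemma}[The boundary layer is negligible]\label{layer}
Let $G'\subset X\setminus\{p\}$ be a compact neighborhood of $\overline G$. There are $\gamma_j\to0$ such that, for large $j$ and all $z\in G\cap\partial\Omega_j$,
\begin{equation}\label{layer-eq}
 \int_{B(z,2/\tau_j)}e^{2\tau_j\phi}u_j^2\dd y\le\gamma_j\int_{G'}\frac{e^{2\tau_j\phi}u_j^2}{(1+\tau_j|y-z|)^{n+7}}\dd y .
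\end{equation}
\end{lemma}
\begin{proof}
Otherwise, along a subsequence, there are points $z_j\to z\in\overline G\cap\{\rho_\infty=0\}$ at which the integral on the right is at most a fixed multiple of the one on the left. Choose orthogonal maps $Q_j$ with $Q_je_n=\nabla\rho_j(z_j)$; we may assume that they converge. Let $U_j(y)$ be the positive multiple of $u_j(z_j+Q_jy/\tau_j)$ with $\|U_j\|_{L^2(B_2)}=1$. This is a boundary blow-up, and its spectral parameter $\mu_j/\tau_j$ tends to zero. Locally uniformly,
\[
 \phi_j(y):=\tau_j\bigl(\phi(z_j+Q_jy/\tau_j)-\phi(z_j)\bigr)\to a\cdot y,
 \qquad\text{where } a_n=\nabla\phi(z)\cdot\nabla\rho_\infty(z)>0 .
\]
Our assumption gives $\int_{B_L}(1+|y|)^{-n-7}e^{2\phi_j}U_j^2\le C$ for each $L$ and all large $j$, with $C$ independent of $L$. By (F), a subsequence converges to a flat solution $U$ in $\R^n$ with
\[
 \|U\|_{L^2(B_2)}=1,\qquad \int_{\R^n}(1+|y|)^{-n-7}e^{2a\cdot y}U^2\dd y\le C .
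\]
Estimate \eqref{schauder} passes to the limit. For $y_n>0$ it yields
\[
 (|U|+|\nabla U|+|\Delta U|)(y)\le C\|U\|_{L^2(B(y,2))}\le C(1+|y|)^{(n+7)/2}e^{-a\cdot y}.
\]
Since $a_n>0$, Lemma~\ref{flat} forces $U=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{maximum}]
Let $K\subset X\setminus\{p\}$ be a compact neighborhood of $\partial G$, and let $G'=G\cup K$. For large $j$ write $\tau=\tau_j$, $D=G\cap\Omega_j$, $d=\dist(\cdot,\partial D)$ and $D'=\{y\in D:\tau d<1\}$. By mollifying an indicator function, choose $\chi\in C_c^\infty(D)$ with $\chi=0$ where $\tau d\le1/3$, with $\chi=1$ on $D\cap\{\tau d\ge2/3\}$, and with $|\nabla^i\chi|\le C\tau^i$ for $0\le i\le4$.

The function $(\Delta^2-\mu_j^4)(\chi u_j)=[\Delta^2,\chi]u_j$ is supported where $1/3\le\tau d\le2/3$. Balls of radius $1/(4\tau)$ centered there lie in $D'$, and $\tau\phi$ has bounded oscillation on each of them. As $\mu_j\le\tau$, interior elliptic estimates on a boundedly overlapping family of such balls give
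\[
 \|e^{\tau\phi}[\Delta^2,\chi]u_j\|_{L^2}\le C\tau^4\|e^{\tau\phi}u_j\|_{L^2(D')} .
\]
Apply Lemma~\ref{carleman} to $\chi u_j$. Since $\chi=1$ on $D\setminus D'$, we obtain
\begin{equation}\label{to-layer}
 J:=\int_D(1+\tau\rho_j)^{-6}e^{2\tau\phi}u_j^2\le C\int_{D'}e^{2\tau\phi}u_j^2 .
\end{equation}

Let $z$ run through a maximal $1/\tau$-separated subset of $G\cap\partial\Omega_j$. Because $\partial D\subset\partial G\cup(G\cap\partial\Omega_j)$, the set $D'$ is covered by $K$ and the balls $B(z,2/\tau)$. For $y\in\Omega_j$ we have $0<\rho_j(y)\le C|y-z|$, and hence
\[
 \sum_z(1+\tau|y-z|)^{-n-7}\le C(1+\tau\rho_j(y))^{-6}\sum_z(1+\tau|y-z|)^{-n-1}\le C(1+\tau\rho_j(y))^{-6}.
\]
Summing \eqref{layer-eq} over $z$ therefore turns \eqref{to-layer} into $J\le C\gamma_jJ+C\int_Ke^{2\tau\phi}u_j^2$. For large $j$ we absorb the first term on the right and get
\[
 \|e^{\tau_j\phi}u_j\|_{L^2(G)}\le C\tau_j^3\|e^{\tau_j\phi}u_j\|_{L^2(K)} .
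\]
By \eqref{laplace}, $\sup_G(\psi+\phi)\le\max_K(\psi+\phi)$. Let $K$ shrink to $\partial G$ and use upper semicontinuity.
\end{proof}

\subsection{Mass on fixed balls and mean growth along the boundary}

\begin{corollary}[Mass on a fixed ball]\label{mass}
For each ball $B$ meeting $\Omega$ there is $C_B$ such that every eigenfunction satisfies $\|u\|_{L^2(B)}\ge e^{-C_B(1+k)}\|u\|_{L^2(\Omega)}$.
\end{corollary}
\begin{proof}
We follow Hopf's barrier argument. If the assertion fails, there are normalized eigenfunctions $u_j$ for which $\tau_j=-\log\|u_j\|_{L^2(B)}$ satisfies $\tau_j/(1+k_j)\to\infty$. This is a sequence of kind (a) obeying \eqref{regime}. By \eqref{laplace}, its profile has $\max\psi=0$ and $\psi\le-1$ on $B$. Thus $F=\{\psi=0\}$ is a nonempty compact subset of $\overline\Omega$ that does not contain $\Omega$.

There is a ball $B(p,r)\subset\Omega\setminus F$ with a point $z\in F$ on its boundary. Indeed, if $F$ meets $\Omega$, connectedness provides $p\in\Omega\setminus F$ closer to $F$ than to $\partial\Omega$. If $F\subset\partial\Omega$, take an interior tangent ball at a point of $F$. After shrinking the ball toward $z$, its closure meets $F$ only at $z$.

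Let $\phi=t/|y-p|$ and $G=B(z,\delta)$. If $z\in\partial\Omega$, then $p-z$ points along the inner normal. So in either case \eqref{inward} holds for small $\delta<r$. On the compact set $\partial G\cap\overline B(p,r)$ the profile has a negative maximum, and hence $\psi+\phi<t/r$ there for small $t$. On the rest of $\partial G$ we have $\psi+\phi\le\phi<t/r$. But $(\psi+\phi)(z)=t/r$, which contradicts Theorem~\ref{maximum}.
\end{proof}

From now on $\Sigma=\overline B_1\cap\Pi$, equipped with $(n-1)$-dimensional measure.

\begin{proposition}[Mean growth tends to zero]\label{mean}
Let $\psi$ be the profile of a sequence of kind {\rm(b)}, and suppose $\max_{\overline B_1}\psi\ge-1$. Put $m(x,s)=\max_{\overline B(x,s)}\psi$. Then $m(x,s)$ is finite for $x\in\overline B_1\cap\{x_n\ge0\}$ and $0<s<3$, and
\begin{equation}\label{mean-eq}
 \lim_{s\to0}\int_\Sigma\bigl[m(x,8s)-m(x,s/2)\bigr]\dd x=0 .
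\end{equation}
\end{proposition}
\begin{proof}
The function $m$ is upper semicontinuous, and it is nondecreasing and right continuous in $s$.

\emph{Step 1. Convexity in $\log s$.} Fix $x\in\overline B_1$ with $x_n\ge0$, and $0<s_1<s_2<s_3<3$. For small $\delta>0$ take
\[
 p=x+\delta e_n,\qquad G=\{s_1<|y-p|<s_3\},\qquad \phi=(t/\varepsilon)|y-p|^{-\varepsilon}.
\]
Condition \eqref{inward} holds because $p_n>0$. Theorem~\ref{maximum}, together with the trivial bound $\psi\le m(x,s_1+\delta)$ on $\overline B(p,s_1)$, gives
\[
 m(x,s_2)+\frac t\varepsilon(s_2+\delta)^{-\varepsilon}\le\max_{i=1,3}\Bigl[m(x,s_i+\delta)+\frac t\varepsilon s_i^{-\varepsilon}\Bigr].
\]
Let $\delta\to0$, subtract $t/\varepsilon$, and let $\varepsilon\to0$. The result, which is trivial for $t=0$, is
\[
 m(x,s_2)-t\log s_2\le\max_{i=1,3}\bigl[m(x,s_i)-t\log s_i\bigr]\qquad(t\ge0).
\]
By hypothesis $-1\le m(x,s)\le0$ for $2\le s<3$. Taking $s_2=2$ and $t$ large shows that $m(x,s_1)>-\infty$. Choosing $t$ so that the two terms on the right agree then shows that $m(x,s)$ is convex in $\log s$. Its slope for $s\le2$ is at most $1/\log(3/2)$. Consequently
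\[
 \omega(x,s)=m(x,2s)-m(x,s)
\]
is nondecreasing in $s$, and $0\le\omega(x,s)\le2$ for $s\le1$.

\emph{Step 2. Smallness spreads from a slab.} Let $x_0\in\Sigma$, $0<s<1/2$, $0<\eta<1$ and $L>0$. Write $m_0=m(x_0,4s)$, and suppose that
\begin{equation}\label{slab}
 \psi\le m_0-L\qquad\text{on }\mathcal S=\overline B(x_0,3s)\cap\{0\le y_n\le\eta s\}.
\end{equation}
We claim that $L\le24$, whatever the value of $\eta$. Take
\[
 p=x_0-se_n,\qquad G=B(p,3s)\cap\{y_n>\eta s\},\qquad \phi=Ls/|y-p| .
\]
Then $\overline G\subset\overline B(x_0,3s)$, and \eqref{inward} is vacuous. The flat part of $\partial G$ lies in $\mathcal S$, and $\phi\le L$ there. On the spherical part $\phi=L/3$. Theorem~\ref{maximum} gives $\psi+\phi\le m_0+L/3$ in $G$. On $G\cap\overline B(x_0,s)$ we have $\phi\ge L/2$, and the rest of $\overline B(x_0,s)$ lies in $\mathcal S$ or below $\Pi$. Hence $m(x_0,s)\le m_0-L/6$. Step~1 gives $m_0-m(x_0,s)\le4$, which proves the claim.

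\emph{Step 3. Points of density.} Suppose that for some $\delta>0$ the set
\[
 E=\{x\in\Sigma:\ \lim_{s\to0}\omega(x,s)\ge\delta\}
\]
has positive measure, and let $x_0$ be a point of density of $E$. Fix an integer $i>24/\delta$ and put $\eta=2^{-i-1}$. If $s$ is small, every point of $\mathcal S$ is within distance $2^{-i}s$ of some $x\in E\cap\overline B(x_0,3s)$. For such $x$,
\[
 m(x,2^{-i}s)\le m(x,s)-i\delta\le m(x_0,4s)-i\delta .
\]
So \eqref{slab} holds with $L=i\delta>24$, contrary to Step~2. Thus $\omega(x,s)\to0$ for almost every $x\in\Sigma$. The integrand in \eqref{mean-eq} lies between $0$ and $4\omega(x,4s)$, and dominated convergence finishes the proof.
\end{proof}

\section{Contraction, the global estimate and sharpness}\label{sec:sum}

A \emph{boundary ball} is a ball $B=B(x,r)$ with $x\in\partial\Omega$. Given an eigenfunction $u$, define the index and the weight of $B$ by
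\begin{equation}\label{index}
 \tau(B)=1+k\sqrt r+\log\frac{\|u\|_{L^2(B(x,4r))}}{\|u\|_{L^2(B(x,r))}},\qquad \W(B)=r^{n-1}\tau(B).
\end{equation}
We use $k\sqrt r$ rather than $kr$ so that, on small balls, the rescaled spectral parameter $kr$ is negligible compared with the index.

\begin{proposition}[Contraction for boundary balls]\label{contraction}
There are $r_0,M>0$ with the following property. For every eigenfunction $u$ and every boundary ball $B$ of radius $r\le r_0$, there is a finite, possibly empty, family $\mathcal C(B)$ of boundary balls of radius at most $r/2$ such that
\begin{equation}\label{contraction-eq}
 \sum_{B'\in\mathcal C(B)}\W(B')\le\tfrac12\W(B),\qquad
 \HH^{n-1}\Bigl(\Z(u)\cap B\setminus\bigcup_{B'\in\mathcal C(B)}B'\Bigr)\le M\W(B).
\end{equation}
\end{proposition}
\begin{proof}
Suppose not. For each $j$ choose an eigenfunction and a ball $B(x_j,r_j)$, $r_j\le1/j$, for which no family works with $M=j$. Let $\tau_j$ be the index of this ball, and let $u_j$ be the corresponding boundary blow-up, normalized by $\|u_j\|_{L^2(B_4)}=1$. By \eqref{index},
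\begin{equation}\label{normalized}
 \|u_j\|_{L^2(B_1)}\ge e^{-\tau_j},\qquad \mu_j\le\sqrt{r_j}\,\tau_j .
\end{equation}

For small $s>0$, let $P_s$ be a maximal $s/2$-separated subset of $\Sigma$. The sets $\Sigma_x=\Sigma\cap B(x,s/4)$, $x\in P_s$, are disjoint, and each has measure at least $cs^{n-1}$. For $x\in P_s$ choose $x^j\in\partial\Omega_j$ with $x^j\to x$. The ball $B(x^j,s)$ corresponds to a boundary ball of $\Omega$ of radius $sr_j$. The index $\tau_j(x)$ of that ball satisfies
\begin{equation}\label{child}
 \tau_j(x)\le1+\sqrt s\,\tau_j+\log\frac{\|u_j\|_{L^2(B(x^j,4s))}}{\|u_j\|_{L^2(B(x^j,s))}} .
\end{equation}
We shall find a subsequence, a number $s\le1/2$ and a set $P\subset P_s$ with two properties.
\begin{itemize}
\item[(A)] $\displaystyle\limsup_{j\to\infty}\ s^{n-1}\sum_{x\in P}\tau_j(x)/\tau_j<\tfrac12$.
\item[(B)] Each point of the compact set $K=(\overline B_1\cap\{y_n\ge0\})\setminus\bigcup_{x\in P}B(x,3s/4)$ has a neighborhood in which the zeros of $u_j$ in $\Omega_j$ have measure $O(\tau_j)$ as $j\to\infty$.
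\end{itemize}
Finitely many of these neighborhoods cover $K$, and for large $j$ they also cover $(B_1\cap\Omega_j)\setminus\bigcup_{x\in P}B(x^j,s)$. After scaling back, the balls $B(x^j,s)$, $x\in P$, then satisfy \eqref{contraction-eq} with $M$ independent of $j$. This is the desired contradiction. Passing to a subsequence leaves two cases.

\emph{Case 1. The indices $\tau_j$ tend to infinity.} By \eqref{normalized}, condition \eqref{regime} holds, and by \eqref{laplace} the profile satisfies the hypothesis of Proposition~\ref{mean}. Take $P=P_s$. Then $K$ does not meet $\Pi$. Since $m$ is finite, \eqref{laplace} shows that every fixed small ball centered in $K$ carries $L^2$ norm at least $e^{-O(\tau_j)}$. Lemma~\ref{interior} gives (B).

For $z\in\Sigma_x$ and large $j$ we have $\overline B(z,s/2)\subset B(x,7s/8)\subset B(x^j,s)$ and $B(x^j,4s)\subset\overline B(z,8s)$. Hence \eqref{laplace} and \eqref{child} give
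\[
 \limsup_{j\to\infty}\tau_j(x)/\tau_j\le\sqrt s+m(z,8s)-m(z,s/2).
\]
Average over $z\in\Sigma_x$ and sum over $x$. The left side of (A) is then at most
\[
 C\sqrt s+C\int_\Sigma\bigl[m(z,8s)-m(z,s/2)\bigr]\dd z ,
\]
which is less than $1/2$ for small $s$ by \eqref{mean-eq}.

\emph{Case 2. The indices $\tau_j$ are bounded.} By \eqref{normalized} and (F), we may assume that $u_j$ converges locally uniformly to a flat solution $U\not\equiv0$ in $B_4$. By Lemma~\ref{flat}, $U$ is analytic up to $\Pi$. The compact set
\[
 E=\{x\in\Sigma:\ \partial_nU(x)=\partial_n^2U(x)=\partial_n^3U(x)=0\}
\]
has measure zero. Otherwise these three analytic functions would vanish, like $U$, on all of $B_4\cap\Pi$. The equation $\Delta^2U=0$ would then make every derivative of $U$ vanish there, so that $U\equiv0$. Take $P=\{x\in P_s:\dist(x,E)\le s\}$, with $P=\varnothing$ if $E=\varnothing$. Then $K\cap E=\varnothing$. Moreover $s^{n-1}\#P\to0$ as $s\to0$, because the disjoint sets $\Sigma_x$, $x\in P$, lie within distance $2s$ of $E$.

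By analyticity and compactness there is an integer $d$ such that, at every $x\in\Sigma$, the Taylor polynomial of $U$ of degree $d$ has a coefficient of size at least $c>0$. Its $L^2$ norm on the upper half of $B(x,s)$ is at least $c's^{d+n/2}$. The Taylor remainder has norm $O(s^{d+1+n/2})$ on the upper half of $B(x,4s)$. All norms on polynomials of degree at most $d$ are equivalent, so
\[
 \|U\|_{L^2(B(x,4s))}\le C_U\|U\|_{L^2(B(x,s))}\qquad\text{for all }x\in\Sigma\text{ and all small }s .
\]
By \eqref{child}, $\limsup_j\tau_j(x)$ is bounded independently of $x$ and $s$. As $\tau_j\ge1$, (A) holds for small $s$.

At points of $K\setminus\Pi$, (B) follows from Lemma~\ref{interior}, since $U$ vanishes on no ball in the upper half of $B_4$. It remains to consider $z\in\Sigma\setminus E$. Let $h$ be the Green function of the Laplacian in $\Omega$ with a fixed pole. It is $C^{2,\alpha}$ near $\partial\Omega$, and $|\nabla h|>0$ on $\partial\Omega$ by Hopf's lemma. Therefore
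\[
 h_j(y)=\frac{h(x_j+r_jO_jy)}{r_j|\nabla h(x_j)|}\longrightarrow y_n\qquad\text{locally uniformly in }\{y_n>0\}.
\]
Apply Lemma~\ref{harnack} at points of $\partial\Omega_j$ tending to $z$, and use \eqref{schauder}. It follows that the quotients $q_j=u_j/h_j$ are bounded in $C^{2,\alpha}(\Omega_j\cap B(z,1/4))$. They converge to $q=U/y_n$ where $y_n>0$. By equicontinuity, their derivatives of order at most two converge up to the boundary.

Since $z\notin E$, there is $i\in\{0,1,2\}$ with $\partial_n^iq(z)=\partial_n^{i+1}U(z)/(i+1)\ne0$. We can thus choose a small ball $B'$ about $z$ and a basis $\xi_1,\dots,\xi_n$ of unit vectors close to $e_n$ such that, for large $j$ and every $l$,
\[
 \partial_{\xi_l}^iq_j\ne0\ \text{ everywhere in }B'\cap\Omega_j,\qquad \partial_{\xi_l}\rho_j>0\ \text{ in }B' .
\]
A line parallel to $\xi_l$ meets $B'\cap\Omega_j$ in an interval. By Rolle's theorem this interval contains at most two points of $Z_j=\{u_j=0\}\cap B'\cap\Omega_j$. As the zero set of an analytic function, $Z_j$ is countably $(n-1)$-rectifiable, and its unit normal $\mathbf n$ satisfies $\sum_l|\mathbf n\cdot\xi_l|\ge c$. The area formula \cite[3.2.22]{Fe} for the orthogonal projections along the $\xi_l$ gives
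\[
 c\,\HH^{n-1}(Z_j)\le\sum_{l=1}^n\int_{Z_j}|\mathbf n\cdot\xi_l|\dd\HH^{n-1}\le2n(\operatorname{diam}B')^{n-1}.
\]
This proves (B) and completes the proof.
\end{proof}

\subsection{The boundary balls and the interior}

\begin{proof}[Proof of Theorem~\ref{main}]
Fix a finite cover $\mathcal B_0$ of $\partial\Omega$ by boundary balls of radius $r_0$. By Corollary~\ref{mass}, its total weight is at most $C(1+k)$. Let $\mathcal B_{i+1}$ be the union of the families $\mathcal C(B)$, $B\in\mathcal B_i$. By Proposition~\ref{contraction}, the balls of $\mathcal B_i$ have radius at most $2^{-i}r_0$ and total weight at most $2^{-i}C(1+k)$.

A point of $\Omega$ has positive distance from $\partial\Omega$, so it lies in balls of only finitely many generations. If it is covered by $\mathcal B_0$, it therefore belongs to some $B\in\mathcal B_i$ and to no member of $\mathcal C(B)$. Hence
\[
 \HH^{n-1}\Bigl(\Z(u)\cap\bigcup_{B\in\mathcal B_0}B\Bigr)\le M\sum_{i\ge0}\sum_{B\in\mathcal B_i}\W(B)\le2MC(1+k).
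\]
The rest of $\Omega$ is a fixed compact subset. Cover it by finitely many balls $B(x,\theta r)$ with $B(x,r)\subset\Omega$. By Lemma~\ref{interior} and Corollary~\ref{mass}, each contributes at most $C(1+k)$. Since $k$ is bounded below, \eqref{bound} follows. The last assertion of the theorem is Proposition~\ref{sharp} below.
\end{proof}

\begin{remark}[Logical dependence]
The two boundary conditions are distinguished only in Lemmas~\ref{regularity} and~\ref{flat}. Apart from classical elliptic theory and the area formula, the quoted inputs are the zero count for holomorphic functions \cite{DF} and Lemma~\ref{harnack}. No result of \cite{LT}, \cite{LTY} or \cite{LMNN} is assumed. The doubling inequality at all scales proved in \cite{LT} is neither used nor recovered here, because the recursion needs only the average decay \eqref{mean-eq}.
\end{remark}

\subsection{An extremal sequence on an annulus}

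\begin{proposition}[Sharpness of the exponent]\label{sharp}
Let $\Omega=\{a<|x|<b\}$, $0<a<b$, with Navier conditions on one sphere and clamped conditions on the other. There are eigenfunctions $u_N$ with $\lambda_N\to\infty$ and $\HH^{n-1}(\Z(u_N))\ge c\lambda_N^{1/4}$.
\end{proposition}
\begin{proof}
Let $\vartheta$ be the polar angle in the $(x_1,x_2)$-plane. The reflections in the $N$ hyperplanes on which $\sin N\vartheta=0$ preserve $\mathcal V$ and both sides of \eqref{weak}. So the functions that are odd under all of them form a reducing subspace for the associated self-adjoint operator. Let $u_N$ be an eigenfunction for the lowest eigenvalue $\lambda_N$ in this subspace.

Fix a nonzero real $\chi\in C_c^\infty(\Omega)$ that is independent of $\vartheta$ and vanishes near $\{x_1=x_2=0\}$. The Rayleigh quotient of $\chi\sin N\vartheta$ gives $\lambda_N\le CN^4$. On the other hand, $u_N$ vanishes on all $N$ hyperplanes, so $\HH^{n-1}(\Z(u_N))\ge cN\ge c'\lambda_N^{1/4}$. By \eqref{bound}, $\lambda_N\to\infty$.
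\end{proof}

\appendix
\section{Regularity up to the boundary}\label{app}
\noindent\textbf{Relation to the main text.}\enspace This appendix proves Lemma~\ref{regularity}, which supplies the compactness statement (F) and the bounds used in Lemma~\ref{layer} and Proposition~\ref{contraction}.

\begin{proof}[Proof of Lemma~\ref{regularity}]
Choose $r_\Omega\le1$ so small that every ball of radius $2r_\Omega$ meeting $\partial\Omega$ lies in one boundary chart. The rescaled equation is $\Delta^2\tilde u=(kr)^4\tilde u$ with $kr\le1$, and magnification does not worsen the chart bounds. In the interior and near $\GC$, the assertions are therefore the usual local regularity estimates for the Dirichlet problem for $\Delta^2$ on a smooth domain \cite{ADN}.

For the Navier components put $v=\Delta u$. Let $\eta$ be smooth, equal to one near $\GN$ and to zero near $\GC$. For $\zeta\in H^2\cap H_0^1(\Omega)$ we may test \eqref{weak} with $\eta\zeta$. The derivatives of $\eta$ have compact support in $\Omega$, where $v$ is smooth, so
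\[
 \int_\Omega\eta v\,\Delta\zeta=\int_\Omega f\zeta,\qquad f=\lambda\eta u+2\nabla\eta\cdot\nabla v+v\Delta\eta\in L^2(\Omega).
\]
The map $\Delta:H^2\cap H_0^1(\Omega)\to L^2(\Omega)$ is bijective \cite[Theorem~9.15]{GT}. Thus $\eta v-\Delta^{-1}f$ is orthogonal to all of $L^2(\Omega)$, and $\eta v\in H^2\cap H_0^1(\Omega)$. Near $\GN$, the functions $\tilde u$ and $\tilde v=\Delta\tilde u$ consequently solve
\[
 \Delta\tilde u=\tilde v,\qquad \Delta\tilde v=(kr)^4\tilde u,\qquad \tilde u=\tilde v=0\ \text{ on }\partial\tilde\Omega\cap B_2 .
\]
Finitely many local $W^{2,p}$ estimates, followed by the Schauder estimate \cite[Chapters~6 and~9]{GT}, show that both are $C^{2,\alpha}$ up to the boundary. They also bound the left side of \eqref{schauder} by $C(\|\tilde u\|_{L^2(B_{3/2})}+\|\tilde v\|_{L^2(\tilde\Omega\cap B_{3/2})})$.

It remains to remove $\tilde v$ from this bound. Let $A=\|\tilde u\|_{L^2(B_2)}$, and take $\chi\in C_c^\infty(B_2)$ with $0\le\chi\le1$ and $\chi=1$ on $B_{3/2}$. Test the rescaled form of \eqref{weak} with $\chi^4\tilde u$, and test $\Delta\tilde u=\tilde v$ with $\chi^2\tilde u$. With norms in $L^2(\tilde\Omega)$, this gives
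\[
 \|\chi^2\tilde v\|^2\le A^2+C\|\chi^2\tilde v\|\bigl(A+\|\chi\nabla\tilde u\|\bigr),\qquad
 \|\chi\nabla\tilde u\|^2\le CA\bigl(A+\|\chi^2\tilde v\|\bigr).
\]
Young's inequality yields $\|\chi^2\tilde v\|\le CA$, and \eqref{schauder} follows.
\end{proof}

\end{document}
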